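# The universal KZB connection over the moduli space of curves of any genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The configuration space of a Riemann surface carries two flat connections that generate higher-genus polylogarithms: the meromorphic Enriquez connection and the single-valued D'Hoker–Hidding–Schlotterer (DHS) connection. We extend both, by closed formulas, to flat connections on all of Teichmüller space $\mathcal T_{h,n}$, for all $h,n\ge1$. This solves the global extension problems of D'Hoker, Enriquez, Schlotterer and Zerbini. The extensions descend to $\mathcal M_{h,n}$. The meromorphic one has logarithmic poles, with explicit residues, along the Deligne–Mumford boundary.

## 1. The problem and previous work

Fix $h,n\geq1$. Capital indices run from $1$ to $h$, and $i,j,l$ from $1$ to $n$. Let $\mathfrak t=\hat{\mathfrak t}_{h,n}$ be the completed complex Lie algebra with generators $a_I^i,b_I^i$ of degree 1 and $t_{ij}=t_{ji}$ of degree 2. The relations, for distinct $i,j,l$, are
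$$[a^i_I,a^j_J]=[b^i_I,b^j_J]=[a_I^l,t_{ij}]=[b_I^l,t_{ij}]=0,$$
$$[b_I^i,a_J^j]=\delta_{IJ}t_{ij},\qquad \sum_I[b^i_I,a^i_I]+\sum_{j\ne i}t_{ij}=0 .$$
The *$a$-degree* is the grading in which $a$ and $t$ count 1 and $b$ counts 0.

Let $\Sigma$ be a marked compact Riemann surface of genus $h$. Enriquez [E] constructed a multivalued meromorphic flat connection $d-\mathcal K$ on the configuration space $\mathrm{Cf}_n(\Sigma)$, with values in $\mathfrak t$. A single-valued smooth counterpart $d-\mathcal J$ was constructed in [DHS, DS].

**Extension problem** [DESZ2, §1]. Construct a $\mathrm{Der}(\mathfrak t)$-valued 1-form $\mathcal D$ on $\mathcal T_{h,n}$ such that $d-\mathcal D$ is flat and $\mathcal D$ restricts to $\operatorname{ad}\mathcal K$, respectively $\operatorname{ad}\mathcal J$, when only the points move.

**Previous results.** In genus one, the meromorphic problem was solved by Levin–Racinet [LR] and Calaque–Enriquez–Etingof [CEE]. The solution is the universal elliptic KZB connection.

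For $h\ge2$, the best result I know is [DESZ2, Theorem 1]. It extends $\mathcal J$ locally, and only in the holomorphic directions of $\mathcal T_h$. That paper lists three remaining problems:

- the global $(1,0)$ extension of $\mathcal J$;
- the full global extension of $\mathcal J$, including the antiholomorphic directions;
- the extension of $\mathcal K$.

Theorems A and B below solve all three. Theorems C and D add descent, uniqueness and boundary behaviour. Degenerations of $\mathcal K$ itself, without the moduli directions, were studied in [I].

**Method and credit.** The starting point is the idea of Enriquez and Zerbini [EZ, §2]. The holonomy of a Lie-algebra-valued form is an invertible function of its coefficients, so one can prescribe the monodromy and solve for the coefficients degree by degree. They prescribe Enriquez's automorphy factors and obtain a gauge transformation on a fixed curve. We prescribe the monodromy of a *neighbouring curve*, and $\mathcal D$ is the resulting change of coefficients. Flatness is then automatic, and the work lies in computing $\mathcal D$.

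Kawazumi [Ka] expressed the variation of a different holonomy, his harmonic Magnus expansion of a free group, by quadratic differentials. His work is a model for ours. I also use the calculus of cyclic words [Ko] and the principle that isomonodromic flows have quadratic Hamiltonians (see [Kr]).

## 2. Definitions and results

### 2.1 Twisted forms

Fix a closed oriented surface $S$ of genus $h$ with distinct points $\mathbf x=(x_1,\dots,x_n)$. Let $\Sigma$ be $S$ with a complex structure.

Call smooth closed complex 1-forms $\eta_1,\dots,\eta_h$ *admissible* if $\eta_I\wedge\eta_J=0$ pointwise and there are holomorphic 1-forms $\omega_J$ with $\int_S\eta_I\wedge\omega_J=\delta_{IJ}$. Then the $\eta_I^{0,1}$ give a basis of $H^{0,1}(\Sigma)$, and the $\eta_I,\omega_I$ give a basis of $H^1(S,\mathbb C)$. Put
$$R=\mathbb C\langle\!\langle b_1,\dots,b_h\rangle\!\rangle,\qquad \beta=\sum_I\eta_Ib_I .$$
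Thus $d\beta=\beta\wedge\beta=0$.

Let $M=\prod_{d\ge0}M_d$ be an $R$-module with finite-dimensional pieces and $b_IM_{\geq d}\subset M_{>d}$. Lie algebras are modules through the adjoint action, written $w\cdot f$.

A *twisted form* with poles in a finite set $P$ is a smooth $M$-valued $(1,0)$-form $K$ on $S\setminus P$ that satisfies $dK=\beta\wedge K$ and is $O(1/|z|)$ at $P$ in each degree. Near $p\in P$, let $e_p$ solve $de_p=\beta e_p$ with $e_p(p)=1$. Then $e_p^{-1}K$ is meromorphic with at most a simple pole.

The *periods* and *residues* of $K$ are
$$\alpha_J=\int_S\eta_J\wedge K,\qquad r_p=\lim_{\epsilon\to0}\oint_{|z-p|=\epsilon}K .$$
So our residues include the factor $2\pi\mathrm i$. As currents,
$$dK=\beta\wedge K+\sum_p r_p\delta_p. \tag{1}$$

**Lemma 1.** *A twisted form with periods $\alpha_J$ and residues $r_p$ exists if and only if $\sum b_J\alpha_J+\sum r_p=0$. It is unique.*

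*Proof.* Integrating (1) gives necessity. Conversely, solve (1) degree by degree. In degree $d$, the right side involves only lower components of $K$, and its total mass is $(\sum b_J\alpha_J+\sum r_p)_d=0$. By Serre duality it is $\bar\partial$ of a $(1,0)$-current. This current is unique up to a holomorphic form, which the periods determine. Finally, $\bar\partial(e_p^{-1}K)=r_p\delta_p$ gives the required local behaviour. ∎

Define two $R$-valued twisted forms in the variable $z$:

- $k_J(z;x)$ has periods $\delta_{IJ}$ and a single pole at $x$, with residue $-b_J$;
- $\psi(z;y,x)$ has zero periods and residues $1$ at $y$ and $-1$ at $x$.

Let $\mathfrak L_i$ be the completed free Lie algebra on $a_I$, $b_I$ and $t_j$ ($j\neq i$), graded as above. Set
$$t_i=-\sum_I[b_I,a_I]-\sum_{j\ne i}t_j .$$
The homomorphism $\iota_i:\mathfrak L_i\to\mathfrak t$ with $(a_I,b_I,t_j)\mapsto(a_I^i,b_I^i,t_{ij})$ kills $t_i$. Put
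$$K_i(z)=\sum_Jk_J(z;x_i)\cdot a_J+\sum_{j\ne i}\psi(z;x_j,x_i)\cdot t_j . \tag{2}$$
This is the twisted form with periods $a_J$ and residue $t_j$ at every $x_j$, including $j=i$. In particular, $\iota_iK_i$ is regular at $x_i$.

### 2.2 The two connections

**The DHS connection.** Let $\omega$ be the column of normalized abelian differentials and $\Omega$ the period matrix. Take
$$N=(\Omega-\bar\Omega)^{-1},\qquad \eta=N\bar\omega .$$
This system is admissible. Up to rescaling $b$ and $t$ by $-2\pi\mathrm i$, the forms $k_J$ and $\psi$ are the generating series of DHS kernels. Indeed, those series satisfy (1), and all their coefficients except $\omega_J$ are $\partial$-exact [DS, §2.2]. The DHS form is
$$\mathcal J=\sum_i\iota_i(\beta+K_i)\big|_{z=x_i},$$
and $d-\mathcal J$ is flat [DS].

**The Enriquez connection.** Represent the $A$-cycles by disjoint circles $\mathfrak A_I$ avoiding $\mathbf x$. Cutting along them gives a planar surface $\Delta$. It is a fundamental domain in the Schottky cover $\hat\Sigma$, whose deck group is free on generators $\gamma_I$, and $\partial\Delta=\sum_I(\mathfrak A_I-\gamma_I\mathfrak A_I)$.

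Enriquez's meromorphic form $\mathcal K=\sum_i\mathcal K_i$ on $\hat\Sigma^n$ has the following properties ([E]; see [EZ, §3.3]).

- It satisfies $d\mathcal K=\mathcal K\wedge\mathcal K=0$.
- Applying $\gamma_I$ to the $j$-th point multiplies $\mathcal K$ by $e^{\operatorname{ad}b_I^j}$.
- With the other points in $\Delta$, the component $\mathcal K_i$ is a 1-form in $x_i$ whose only poles in $\Delta$ are simple poles at the $x_j$, with residues $t_{ij}$. Moreover, $\oint_{\mathfrak A_I}\mathcal K_i=\iota_i\big(\frac{b_I}{e^{b_I}-1}\cdot a_I\big)$.

By analytic continuation, these properties persist under isotopies of the circles.

We use a smooth version of the trivialization in [EZ]. Choose functions $\chi_I$ on $\Delta$, equal to 1 near $\gamma_I\mathfrak A_I$ and supported in disjoint collars of these circles that avoid $\mathbf x$. Put
$$\eta_I=-d\chi_I,\qquad g=\exp\Big(-\sum_I\chi_Ib_I\Big),$$
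and extend $g$ to $\hat\Sigma$ by $\gamma_I^*g=ge^{-b_I}$. Then $dg\,g^{-1}=\beta$.

The map $\kappa\mapsto g\kappa$ turns meromorphic forms with $\gamma_I^*\kappa=e^{b_I}\kappa$ and simple poles over $\mathbf x$ into twisted forms. Stokes' theorem on the $I$-th collar gives
$$\int\eta_I\wedge g\kappa=\int d\Big(\frac{e^{-\chi_Ib_I}-1}{b_I}\,\kappa\Big)=\frac{e^{b_I}-1}{b_I}\oint_{\mathfrak A_I}\kappa . \tag{3}$$
Setting $b=0$ shows that $\eta$ is admissible for every complex structure. Here $g^{-1}k_J$ and $g^{-1}\psi$ are the generating series of Enriquez's kernels.

**The common property.** Let $\mathcal A$ be either $\mathcal J$ or the gauge transform of $\mathcal K$ by $\prod_i\iota_ig(x_i)$. By (3) and Lemma 1, in both cases:

> $(*)$ The connection $d-\mathcal A$ is single-valued and flat on $\mathrm{Cf}_n(\Sigma)$. When only the $i$-th point of $\mathbf x$ moves, $\mathcal A$ restricts to $\iota_i(\beta+K_i)$.

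Let $\Gamma=\pi_1(\mathrm{Cf}_n(S),\mathbf x)$, with loops composed from right to left. The holonomy $\rho_m:\Gamma\to\exp\mathfrak t$ of $d-\mathcal A$ depends only on the point $m\in\mathcal T_{h,n}$.

As a deck transformation, $\gamma\in\Gamma$ conjugates $\mathcal K$ by a constant $\varepsilon_\gamma$, the corresponding product of factors $e^{\pm b_I^j}$. For $\mathcal J$ we put $\varepsilon_\gamma=1$.

### 2.3 Cyclic words and cotangent vectors

Let $*$ be the antipode of the completed enveloping algebra of $\mathfrak L_i$, and let $\operatorname{tr}$ be the projection to cyclic words. For a generator $y$, the cyclic derivative is
$$\partial_y\operatorname{tr}(y_1\cdots y_r)=\sum_{k:\,y_k=y}y_{k+1}\cdots y_ry_1\cdots y_{k-1}.$$
It satisfies $\sum_y[y,\partial_yH]=0$.

The derivative of a Lie series $f$ under $y\mapsto y+\epsilon\xi$ has the form $f_y\cdot\xi$, with $f_y$ in the enveloping algebra. Invariance of the trace gives, for Lie series $f$ and $f'$,
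$$\partial_y\operatorname{tr}(ff')=(f_y)^*\cdot f'+(f'_y)^*\cdot f . \tag{4}$$
Hence a linear combination $H$ of such traces defines a derivation $X_H$ of $\mathfrak L_i$:
$$X_Hb_J=-\partial_{a_J}H,\qquad X_Ha_J=\partial_{b_J}H,\qquad X_Ht_j=[t_j,\partial_{t_j}H]\quad(j\neq i).$$
It satisfies $X_Ht_i=-\sum_y[y,\partial_yH]=0$.

A Beltrami differential $\mu$ deforms $dz$ to $dz+s\mu\,d\bar z$. A quadratic differential $q(z)dz^2$ with at most simple poles at $\mathbf x$ is the $(1,0)$-covector
$$\mu\longmapsto\int q\mu\,dz\wedge d\bar z$$
on $\mathcal T_{h,n}$. Conjugate differentials give the conjugate covectors. In this normalization $d\Omega_{IJ}=\omega_I\omega_J$.

### 2.4 Results

**Theorem A.** *In the Enriquez case, put $Q_i(z)=\frac12\operatorname{tr}K_i(z)^2$. There is a derivation $\mathcal D(z)$ of $\mathfrak t$ such that*
$$\mathcal D(z)\circ\iota_i=\iota_i\circ X_{Q_i(z)}\qquad\text{for all } i .$$
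*It is a meromorphic quadratic differential in $z$ with at most simple poles at $\mathbf x$. The resulting 1-form $\mathcal D$ on $\mathcal T_{h,n}$ is holomorphic, extends $\operatorname{ad}\mathcal K$, and satisfies*
$$d\mathcal D=\mathcal D\wedge\mathcal D=0 .$$

To spell this out, write $K_i=\sum f_{w,y}(z)\,w\cdot y$, where $w$ runs over words in the $b_I$ and $y$ over the generators $a_J,t_j$. By (4),
$$\begin{aligned}
\mathcal D(z)\,b_J^i&=-\iota_i\big(k_J(z;x_i)^*\cdot K_i(z)\big),\\
\mathcal D(z)\,t_{ij}&=\iota_i\big[t_j,\ \psi(z;x_j,x_i)^*\cdot K_i(z)\big],\\
\mathcal D(z)\,a_J^i&=\iota_i\sum_{v,w,y}f_{vb_Jw,\,y}(z)\,\big[w\cdot y,\ v^*\cdot K_i(z)\big].
\end{aligned}$$
The factor $g$ cancels in the trace, so Enriquez's meromorphic kernels may be used directly in these formulas.

**Theorem B.** *In the DHS case, write $K_i=\sum_J\omega_Ja_J+\partial\Phi_i$ and put*
$$\begin{aligned}
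\mathcal H_i={}&\tfrac12\operatorname{tr}K_i^2-\operatorname{tr}(\beta\,\bar\partial\Phi_i)\\
&+\sum_{I,J}(N\,d\Omega)_{IJ}\operatorname{tr}(b_Ia_J)+\tfrac12\sum_{I,J}(N\,d\bar\Omega\,N)_{IJ}\operatorname{tr}(b_Ib_J).
\end{aligned}$$
*The second term is an antimeromorphic quadratic differential with at most simple poles at $\mathbf x$. The equations $\mathcal D\circ\iota_i=\iota_i\circ X_{\mathcal H_i}$ define a smooth $\mathrm{Der}(\mathfrak t)$-valued 1-form on $\mathcal T_{h,n}$. It extends $\operatorname{ad}\mathcal J$, and $d-\mathcal D$ is flat.*

The coefficients of $\Phi_i$ are combinations of the convolutions of Green functions $\Phi^{I_1\cdots I_r}{}_J$ and $\mathcal G^{I_1\cdots I_r}$ of [DHS].

**Theorem C.** *The following hold for both extensions.*

1. *For every $\gamma\in\Gamma$, one has $d\rho(\gamma)=\mathcal D\rho(\gamma)$ on $\mathcal T_{h,n}$.*
2. *For $h\geq2$, $\mathcal D$ is the only flat extension that each $\gamma\in\Gamma$ conjugates by $\operatorname{Ad}\varepsilon_\gamma$.*
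3. *The connection $d-\mathcal D$ descends to the orbifold $\mathcal M_{h,n}$. Its monodromy is the natural action of the pure mapping class group on the Malcev Lie algebra of $\Gamma$. In the DHS case, the factors of automorphy are linear substitutions of the generators. In the Enriquez case, they are holomorphic and do not raise the $a$-degree.*

Now let $\pi:\mathcal C\to U$ be the Kuranishi family, over a small polydisc, of any stable $n$-pointed curve of genus $h$. Let the node with vanishing cycle $c$ have equation $\zeta\zeta'=q_c$.

Choose the circles $\mathfrak A_I$ disjoint from the vanishing cycles. This is always possible: complete the vanishing cycles to a pants decomposition, and take parallel copies of the curves outside a spanning tree of its dual graph. Each $c$ then cuts $\Delta$ into two pieces. For either piece $\Delta_c$, put
$$P_{c,i}=\sum_{x_j\in\Delta_c}t_j-\sum_{\mathfrak A_I\subset\Delta_c}\frac{b_I}{e^{b_I}-1}\cdot a_I+\sum_{\gamma_I\mathfrak A_I\subset\Delta_c}\frac{b_I}{1-e^{-b_I}}\cdot a_I\ \in\mathfrak L_i .$$
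Changing the piece changes only the sign.

**Theorem D.** *The form $\mathcal D$ of Theorem A is single-valued on $U\setminus\{\prod q_c=0\}$, and*
$$\mathcal D-\sum_c\mathcal D_c\,\frac{dq_c}{2\pi\mathrm i\,q_c}$$
*is holomorphic on $U$. The $\mathcal D_c$ are constant derivations, given by $\mathcal D_c\circ\iota_i=\iota_i\circ X_{\frac12\operatorname{tr}P_{c,i}^2}$.*

## 3. The variation formula

Fix $i$, and write $K=K_i$ and $A=\beta+K$. On $S\setminus\mathbf x$ we have $dA=A\wedge A$. Put $d_A=d-[A,\,\cdot\,]$, with the graded commutator.

Consider a smooth family of complex structures and admissible systems on $S$, with the complex structure constant near $\mathbf x$. Beltrami differentials vanishing near $\mathbf x$ span the tangent spaces of $\mathcal T_{h,n}$, so such families give local charts. A dot denotes the derivative in a real parameter.

The form $K$ depends smoothly on the parameters. To see this, subtract cut-off copies of the singular parts $(e_{x_j}\cdot t_j)\,dz/(2\pi\mathrm iz)$. In each degree, the remainder is the unique solution of a $\bar\partial$-equation with smooth data and prescribed periods, so elliptic regularity with parameters applies.

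Since $e_p(p)=1$, it follows that $\dot K$ is bounded and of type $(1,0)$ near $\mathbf x$. The same holds for $\dot k_J$ and $\dot\psi$. In particular, $\dot A^{0,1}$ is smooth on $S$, and the integrals below converge.

**Proposition 2.** *Let $H=\frac12\int_S\operatorname{tr}(A\wedge\dot A)$. There is a smooth $u:S\to\mathfrak L_i$ with $u(x_i)=0$ such that*
$$\dot A=X_HA+d_Au\qquad\text{on }S\setminus\mathbf x. \tag{5}$$

*Proof.* We first construct a derivation $Y$ satisfying (5) in place of $X_H$, and then identify it.

*Step 1: construction of $Y$.* The $\eta_J^{0,1}$ give a basis of $H^{0,1}$. We can therefore solve
$$\Big(du-[\beta,u]+\sum_J\eta_Jc_J\Big)^{0,1}=\dot A^{0,1},\qquad u(x_i)=0, \tag{6}$$
degree by degree, for a smooth function $u$ and constants $c_J\in\mathfrak L_i$. Define a derivation $Y'$ by
$$Y'b_J=c_J,\qquad Y'a_J=0,\qquad Y't_j=[t_j,u(x_j)]\quad(j\ne i),$$
and put $\Theta=\dot A-Y'A-d_Au$.

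By (6), $\Theta$ has type $(1,0)$. Each of its three terms is $d_A$-closed, because $A$ is flat. Also $[K,\Theta]=0$ by type, and $\Theta=O(1/|z|)$ at $\mathbf x$. So $\Theta$ is a twisted form.

Its residue at $x_j$ is $-Y't_j+[t_j,u(x_j)]$. This vanishes for $j\neq i$ and equals $-Y't_i$ for $j=i$. Let $\alpha_J$ be the periods of $\Theta$. Lemma 1 gives
$$\Theta=\sum_Jk_J(z;x_i)\cdot \alpha_J,\qquad \sum_J[b_J,\alpha_J]=Y't_i .$$
Let $Y$ agree with $Y'$ on the $b_J$ and the $t_j$ ($j\ne i$), and put $Ya_J=\alpha_J$. By (2), these two equations say
$$\dot A=YA+d_Au,\qquad Yt_i=0 .$$

*Step 2: $Y=X_H$ on the $b_J$ and $t_j$.* Let $k$ be an $R$-valued twisted form with periods $\lambda_J$ and residues $r_p$. The antipode of (1) is $dk^*=k^*\wedge\beta+\sum r_p^*\delta_p$. The identity $\int d(k^*\cdot u)=0$ and equation (6) then give
$$\int k^*\wedge\dot A=\sum_pr_p^*\cdot u(p)-\sum_J\lambda_J^*\cdot c_J ,$$
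where $k^*$ acts by the adjoint action. Taking $k_J=k_J(z;x_i)$ and $\psi_j=\psi(z;x_j,x_i)$, we get
$$c_J=-\int k_J^*\wedge\dot A,\qquad u(x_j)=\int\psi_j^*\wedge\dot A . \tag{7}$$

On the other hand, (2) and (4) give
$$\partial_{a_J}H=\tfrac12\int\big(k_J^*\wedge\dot A-\dot k_J^*\wedge A\big).$$
The integral $\int k_J^*\wedge A=\int k_J^*\wedge\beta=-b_J$ is constant in the family. Differentiating it shows that
$$\partial_{a_J}H=\int k_J^*\wedge\dot A=-c_J .$$
In the same way, $\int\psi_j^*\wedge A=0$ and (7) give $\partial_{t_j}H=u(x_j)$.

*Step 3: $Y=X_H$ on the $a_J$.* Put $\xi_J=(Y-X_H)a_J$. Both derivations kill $t_i$, so Step 2 implies
$$\sum_J[b_J,\xi_J]=0. \tag{8}$$

We claim that $\xi_J$ has no part of $a$-degree zero. Denote such parts by a superscript $0$. Then
$$\Theta^0=\dot\beta-\sum_I\eta_Ic_I^0-du^0+[\beta,u^0].$$
Since $d\eta_J=0$ and $\eta_J\wedge\eta_I=0$, its periods are $\alpha_J^0=\int\eta_J\wedge\dot\beta$.

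Differentiating $\eta_I\wedge\eta_J=0$ shows that the matrix $\int\eta_I\wedge\dot\eta_J$ is symmetric. Hence $\partial_{b_J}H^0=\int\eta_J\wedge\dot\beta$ as well, which proves the claim.

So every word occurring in a $\xi_J$ contains a letter other than a $b$. Suppose that the $\xi_J$ do not all vanish in some degree. Among the words occurring in that degree, choose one with the longest initial run of $b$'s, say $w$ in $\xi_L$. Then $b_Lw$ occurs in $\sum b_J\xi_J$. It cannot occur in $\sum\xi_Jb_J$, where all initial runs are shorter. This contradicts (8), so $Y=X_H$. ∎

Modulo the ideal $(t_i)$, the form $A$ is smooth at $x_i$. Let
$$\rho^i:\pi_1\big(S\setminus\{x_j:j\ne i\},\,x_i\big)\longrightarrow\exp\big(\mathfrak L_i/(t_i)\big)$$
be its holonomy.

**Corollary 3.** *One has $\dot\rho^i(\gamma)=X_H\rho^i(\gamma)$. The elements $\log\rho^i(\gamma)$ topologically generate $\mathfrak L_i/(t_i)$.*

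*Proof.* Let $F$ solve $dF=AF$ along $\gamma$, with initial value 1. By (5), both $\dot F$ and $X_HF+uF$ solve $dZ=AZ+\dot AF$ with initial value 0. They are therefore equal. At the endpoint $u=0$, which gives the first assertion.

The degree-one part of $\log\rho^i(\gamma)$ is $\int_\gamma\sum_I(\eta_Ib_I+\omega_Ia_I)$. These parts span the $a_I$ and $b_I$, because the $\eta_I,\omega_I$ give a basis of $H^1$. A loop around $x_j$ gives $t_j$ modulo degree $\geq 3$. Generation follows by induction on the degree. ∎

## 4. Inverting the holonomy

Let $\mathfrak p$ be the complex Malcev Lie algebra of $\Gamma$. The holonomy $\rho_m$ induces a homomorphism $\theta_m:\mathfrak p\to\mathfrak t$.

By $(*)$, $\rho_m=\iota_i\rho^i$ on loops in which only the $i$-th point moves. Such loops generate $\Gamma$, so $\theta_m$ is smooth in $m$. By Corollary 3, $\theta_m$ is surjective.

Bezrukavnikov's theorem says that $\mathfrak p\cong\mathfrak t$ ([B]; see [E, Theorem 1]). Thus their lower central series quotients have equal finite dimensions, and $\theta_m$ is an isomorphism. Define
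$$\mathcal D=d\theta\circ\theta^{-1}.$$
This is a global smooth $\mathrm{Der}(\mathfrak t)$-valued form. By construction $d-\mathcal D$ is flat, and Theorem C(1) holds.

**Its values.** Let $v$ be the tangent vector of a family as in §3, and let $H_i$ be the element $H$ of Proposition 2. By Corollary 3, the maps $\mathcal D(v)\iota_i$ and $\iota_iX_{H_i}$ agree on the topological generators $\log\rho^i(\gamma)$. Both are continuous derivations along $\iota_i$, so
$$\mathcal D(v)\circ\iota_i=\iota_i\circ X_{H_i}. \tag{9}$$
In particular, the right sides of (9) are compatible with one another and with all the relations of $\mathfrak t$.

**Its restriction to a fibre.** Fix $\Sigma$. Let $\mathcal B$ be $\mathcal K$ or $\mathcal J$, pulled back to the universal cover of $\mathrm{Cf}_n(\Sigma)$. Let $F$ solve $dF=\mathcal BF$ with $F(\mathbf x)=1$.

Move the points to $\mathbf y$, dragging the marking along. The holonomy at the resulting point of $\mathcal T_{h,n}$ is
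$$\rho_{\mathbf y}(\gamma)=\varepsilon_\gamma^{-1}F(\gamma\mathbf y)F(\mathbf y)^{-1}.$$
Uniqueness of flat sections gives $F(\gamma\mathbf y)=\varepsilon_\gamma F(\mathbf y)\rho_{\mathbf x}(\gamma)$. Therefore
$$\theta_{\mathbf y}=\operatorname{Ad}F(\mathbf y)\circ\theta_{\mathbf x},\qquad \gamma^*\theta=\operatorname{Ad}\varepsilon_\gamma\circ\theta\circ\operatorname{Ad}\gamma. \tag{10}$$
The first equation shows that $\mathcal D$ restricts to $\operatorname{ad}\mathcal B$. The second shows that $\gamma$ conjugates $\mathcal D$ by $\operatorname{Ad}\varepsilon_\gamma$.

It remains to evaluate $H_i$ on a Beltrami differential $\mu$ vanishing near $\mathbf x$.

## 5. Proofs of Theorems A and B

If $K_i=f\,dz$, then $\dot K_i^{0,1}=f\mu\,d\bar z$. So in both cases
$$\tfrac12\int\operatorname{tr}(K_i\wedge\dot K_i)=\int\tfrac12\operatorname{tr}(f^2)\,\mu\,dz\wedge d\bar z. \tag{11}$$

Locally $K_i$ is conjugate to a meromorphic form, so $Q_i=\frac12\operatorname{tr}K_i^2$ is meromorphic on $\Sigma$. Its double-pole coefficient at $x_j$ is a multiple of $\operatorname{tr}t_j^2$.

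For $j\neq i$, we have $X_{\operatorname{tr}t_j^2}=0$. For $j=i$, equation (4) shows that $X_{\operatorname{tr}t_i^2}$ takes values in the ideal $(t_i)\subset\ker\iota_i$. Hence $\iota_iX_{Q_i}$ has at most simple poles.

**Proof of Theorem A.** Here $\dot\beta=0$. The integral $\int\operatorname{tr}(\beta\wedge K_i)=\sum_I\operatorname{tr}(b_Ia_I)$ is constant, so $\int\operatorname{tr}(\beta\wedge\dot K_i)=0$. Thus $H_i$ equals (11).

By (9), $\mathcal D$ is complex linear in $\mu$, and the corresponding quadratic differential is the one stated. Since $\mathcal D$ has type $(1,0)$, the equation $d\theta=\mathcal D\theta$ shows that $\theta$ is holomorphic. Hence so is $\mathcal D$.

Finally, $\mathcal D$ is homogeneous of $a$-degree 1. The two sides of $d\mathcal D=\mathcal D\wedge\mathcal D$ have $a$-degrees 1 and 2, so both vanish. ∎

**Proof of Theorem B.** Now the constancy of $\int\operatorname{tr}(\beta\wedge K_i)$ gives
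$$H_i=\tfrac12\int\operatorname{tr}(K_i\wedge\dot K_i)+\int\operatorname{tr}(K_i\wedge\dot\beta)+\tfrac12\int\operatorname{tr}(\beta\wedge\dot\beta). \tag{12}$$
The first term is (11).

The current $K_i-\sum\omega_Ja_J$ pairs to zero with all antiholomorphic forms. It therefore equals $\partial\Phi_i$ for a distribution $\Phi_i$, which is smooth away from $\mathbf x$ and unique up to a constant.

Write $\beta=\beta_{\bar z}\,d\bar z$. The form $\dot\beta$ is closed, and $\dot\beta^{1,0}=\beta_{\bar z}\bar\mu\,dz$. Hence
$$\int\operatorname{tr}(\partial\Phi_i\wedge\dot\beta)=-\int\operatorname{tr}(\bar\partial\Phi_i\wedge\dot\beta)=-\int\operatorname{tr}(\beta_{\bar z}\,\partial_{\bar z}\Phi_i)\,\bar\mu\,d\bar z\wedge dz .$$
Moreover, $\partial_z\operatorname{tr}(\beta_{\bar z}\partial_{\bar z}\Phi_i)=\operatorname{tr}(\beta_{\bar z}\partial_{\bar z}f)$. By (1) and $\operatorname{tr}(\beta_{\bar z}[\beta_{\bar z},f])=0$, this is a sum of point masses at $\mathbf x$. So $\operatorname{tr}(\beta\,\bar\partial\Phi_i)$ is antimeromorphic with at most simple poles. This accounts for the second term of $\mathcal H_i$.

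The remaining terms of (12) are cohomological. Write $[\omega]=\sigma+\Omega\sigma'$, with constant columns of real classes $\sigma,\sigma'$. Then $\sigma'=N[\omega]-[\eta]$. Differentiating $\eta=N\bar\omega$ gives
$$[\dot\eta]=-N\dot\Omega\,[\eta]+N\dot{\bar\Omega}N\,[\omega].$$
Thus
$$\int\omega_J\wedge\dot\eta_I=(N\dot\Omega)_{IJ},\qquad \int\eta_J\wedge\dot\eta_I=(N\dot{\bar\Omega}N)_{IJ}.$$
These give the last two terms of $\mathcal H_i$, and (9) finishes the proof. ∎

## 6. Proof of Theorem C

Part (1) was proved in §4.

**Uniqueness.** Let $\mathcal D'$ be another such extension, and put $E=\theta^{-1}(\mathcal D'-\mathcal D)\theta$. Then $dE=E\wedge E$, and $E$ vanishes on vertical vectors. So $dE$ also vanishes on contraction with a vertical vector. The fibres are connected, so $E$ is pulled back from $\mathcal T_h$. In particular, $\gamma^*E=E$ for all $\gamma\in\Gamma$.

By (10), we also have $\gamma^*E=(\operatorname{Ad}\gamma)^{-1}E\operatorname{Ad}\gamma$. Thus the values of $E$ commute with $\operatorname{ad}\mathfrak p$, so they map $\mathfrak p$ into its centre.

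For $h\ge2$ this centre is zero. Indeed, $\mathfrak t$ is an iterated extension of nonabelian free Lie algebras and the genus-$h$ surface Lie algebra, all of which have trivial centre (see [B, NTU]). Hence $E=0$.

**Descent.** For a pure mapping class $f$, put
$$C_f(m)=\theta_{fm}\circ f_*\circ\theta_m^{-1}.$$
This is a cocycle. With it, $\theta$ identifies $(\mathcal T_{h,n}\times\mathfrak p,\,d)$ equivariantly with $(\mathcal T_{h,n}\times\mathfrak t,\,d-\mathcal D)$. This proves descent and the assertion about monodromy.

The map $\theta'=\theta_{fm}f_*$ is the holonomy on the same curve, computed with the cycles moved by $f^{-1}$. Use primes for the data attached to these cycles, so that $C_f=\theta'\theta^{-1}$.

In the DHS case, put $V_{IJ}=\oint_{\mathfrak A'_I}\omega_J$, the usual matrix $C\Omega+D$. Then $\eta'=V\eta$. By Lemma 1, $C_f$ is the substitution
$$b^i\mapsto V^{\mathsf T}b^i,\qquad a^i\mapsto V^{-1}a^i,\qquad t_{ij}\mapsto t_{ij}.$$

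In the Enriquez case, $C_f$ is holomorphic because $\theta$ is. Fix $i$, and let $\mathfrak b\subset\mathfrak L_i$ be the closed subalgebra generated by the $b_I$. As in (6), solve
$$(G^{-1}\beta'G-G^{-1}dG)^{0,1}=\sum_I\eta_I^{0,1}c_I,\qquad G(x_i)=1,$$
degree by degree, for $G:S\to\exp\mathfrak b$ and constants $c_I\in\mathfrak b$. Put
$$K''=G^{-1}(\beta'+K_i')G-G^{-1}dG-\sum_I\eta_Ic_I .$$
This form has type $(1,0)$ and $a$-degree at most 1. By flatness, it is a twisted form for the module structure in which $b_I$ acts by $\operatorname{ad}c_I$. Its residue at $x_i$ is $t_i$.

Define an endomorphism $\phi$ of $\mathfrak L_i$ by sending $b_I$ to $c_I$, and the $a_I$ and $t_j$ ($j\neq i$) to the periods and residues of $K''$. Lemma 1 gives $\phi(K_i)=K''$ and $\phi(t_i)=t_i$.

Since $G(x_i)=1$, the holonomies satisfy $(\rho^i)'=\phi\rho^i$. By Corollary 3, $C_f\iota_i=\iota_i\phi$. The map $\phi$ does not raise the $a$-degree, so neither does $C_f$. ∎

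## 7. Proof of Theorem D

The circles $\mathfrak A_I$ avoid the nodes, so they extend over all of $U$. The formula in Theorem A depends only on the pointed curve and these circles. Hence $\mathcal D$ is single-valued.

**The kernels extend over $U$.** Fix a truncation $R_\ell=R/R_{>\ell}$. Let $\mathcal R$ be the flat bundle on $\mathcal C$ with fibre $R_\ell$ that is trivial off the circles and has transition $e^{b_I}$ across $\mathfrak A_I$. It is an iterated extension of trivial line bundles.

Let $\omega_\pi$ be the relative dualizing sheaf, and put $W=\omega_\pi(\sum x_j)$. On every fibre, duality gives $H^1(W)=0$ and $\dim H^0(W)=h+n-1$. Thus $\pi_*(W\otimes\mathcal R)$ is locally free of rank $(h+n-1)\dim R_\ell$ and commutes with base change.

The integrals over the $\mathfrak A_I$ and the residues at the $x_j$ with $j\ne i$ define a holomorphic map
$$\pi_*(W\otimes\mathcal R)\longrightarrow\mathcal O_U\otimes R_\ell^{\,h+n-1}. \tag{13}$$
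We show that it is injective on each fibre. Take an element of the kernel, and let $\nu$ be a coefficient of its lowest-degree term. Then $\nu$ is an untwisted differential with zero $\mathfrak A$-periods and no residues at the $x_j$ with $j\ne i$.

By the residue theorem, $\nu$ has no residue at $x_i$. Every node separates the curve cut along the $\mathfrak A_I$, so $\nu$ has no residues at the nodes either. It is therefore holomorphic on the normalization. The circles cut the normalization into planar pieces, so Riemann's bilinear relations give $\nu=0$.

The ranks in (13) agree, so (13) is an isomorphism. By (3), the kernels $g^{-1}k_J(z;x_i)$ and $g^{-1}\psi(z;x_j,x_i)$ have constant images. They therefore extend holomorphically over $U$.

**The poles and residues.** It follows that the coefficients of $\mathcal D(z)$ extend to sections of $\pi_*\omega_\pi^2(2\sum x_j)$. Their double poles at the $x_j$ vanish on smooth fibres, and hence on all fibres.

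We now use the logarithmic Kodaira–Spencer isomorphism (see [ACG, Chapters XI and XIII])
$$\pi_*\omega_\pi^2\Big(\sum x_j\Big)\cong\Omega^1_U\Big(\log\prod q_c\Big).$$
Under it, a differential with leading term $\lambda\,(d\zeta/2\pi\mathrm i\zeta)^2$ at the node $c$ has polar part $\lambda\,dq_c/(2\pi\mathrm iq_c)$. This is the normalization of §2.3, in which $dz^2$ corresponds to $d\tau$ on $\mathbb C/(\mathbb Z+\tau\mathbb Z)$.

The residue theorem on $\Delta_c$ gives $\oint_cg^{-1}\cdot K_i=\pm P_{c,i}$. By continuity, $Q_i$ has leading coefficient $\frac12\operatorname{tr}P_{c,i}^2$ at the node. This is the asserted residue. ∎

## 8. Consequences and remarks

**Commuting derivations.** The equation $\mathcal D\wedge\mathcal D=0$ in Theorem A says that $[\mathcal D(z),\mathcal D(w)]=0$ for all $z,w$. Moreover, $d-\kappa\mathcal D$ is flat for every $\kappa\in\mathbb C$.

**Periods as iterated integrals on moduli space.** Theorem C(1) gives
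$$\rho_m(\gamma)=\Big(\operatorname{Pexp}\int_{m_0}^m\mathcal D\Big)\rho_{m_0}(\gamma).$$
In the Enriquez case this series is finite in each degree, because $\mathcal D$ raises the $a$-degree. It is the higher-genus form of the expression of elliptic associators by iterated Eisenstein integrals.

**Genus one.** Put $\alpha=-b/2\pi\mathrm i$. Then $k(z;0)=\alpha F(z,\alpha)\,dz$, where $F$ is the Kronecker function, and
$$k^*k=\alpha^2\big(\wp(\alpha)-\wp(z)\big)\,dz^2 .$$
The expansion of $\alpha^2\wp(\alpha)$ produces the Eisenstein series of [LR, CEE]. The residues in Theorem D are the analogue for $\mathfrak t$ of the Kawazumi–Kuno formula for the logarithm of a Dehn twist [KK].

**Scope.** I do not treat the specialization of $\mathcal D$ to the Bernard–Hitchin connection on conformal blocks, which is a separate question raised in [E, DESZ2].
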